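\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bil}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title{Commuting pencils and algebraic Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dinar's theorem that the common equilibrium points attached to a distinguished nilpotent element of semisimple type form an algebraic Frobenius manifold. At such a point $q$, the centralizer of $q+\lambda K$ has a basis which is linear in $\lambda$. The Gram matrix of this basis is the flat pencil of metrics, and the WDVV equations follow by one differentiation. The equilibrium points themselves are produced by a Riemann--Hilbert problem. The proof uses no local Poisson brackets, no classification and no computer calculation.
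\end{abstract}

\tableofcontents

\section{Introduction}

Dubrovin \cite{Du96} introduced Frobenius manifolds to give a geometric form to the WDVV equations of topological field theory. In flat coordinates $t^1,\dots,t^r$ such a manifold is described by a constant nondegenerate symmetric matrix $\Pi_{ij}$, with inverse $\Pi^{ij}$, and a potential $F$ whose third derivatives $F_{ijk}$ satisfy
\begin{equation}\label{wdvv}
F_{rij}=\Pi_{ij},\qquad
\sum_{a,b}F_{ika}\Pi^{ab}F_{bjl}=\sum_{a,b}F_{ila}\Pi^{ab}F_{bjk},\qquad
\sum_i d_i\,t^i\partial_{t^i}F=(3-d)F .
\end{equation}
The numbers $d_i$ are the degrees and $d$ is the charge. The manifold is algebraic when $F$ is an algebraic function.

A conjecture of Dubrovin, recounted in \cite{Din}, relates semisimple algebraic Frobenius manifolds with positive degrees to quasi-Coxeter classes in finite Coxeter groups. Coxeter classes give the polynomial structures on orbit spaces \cite{Du93}, which for Weyl groups also arise from Drinfeld--Sokolov reduction \cite{DLZ}. Non-polynomial examples were obtained from generalized reductions by Pavlyk \cite{Pa} and Dinar \cite{Din08,Din13}; see \cite{Se,FVW} for later work on explicit potentials. The general construction is due to Dinar \cite{Din}, and our purpose is to simplify its proof.

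Let $\g$ be a complex simple Lie algebra of rank $r$ and $L$ a distinguished nilpotent element of semisimple type. Thus there is a vector $K$ of lowest Dynkin degree such that $L+K$ is regular semisimple. The centralizer of $L+K$ is the opposite Cartan subalgebra, and the Dynkin grading determines a regular cuspidal element $w$ of its Weyl group. The pair $(L,K)$ defines a Drinfeld--Sokolov bihamiltonian structure, whose leading term is a pair of Poisson structures $B_1,B_2$ on the Slodowy slice $Q$ at $L$. We write $N\subset Q$ for the space of their common equilibrium points. These notions are recalled in Sections \ref{s:nil} and \ref{s:N}.

\begin{theorem}[Dinar \cite{Din}]\label{main}
Let $[w]$ be a regular cuspidal conjugacy class of order $m=\eta_r+1$, with eigenvalues $\epsilon^{\eta_1},\dots,\epsilon^{\eta_r}$, where $\epsilon=e^{2\pi\ii/m}$. Let $L$ lie in the associated distinguished nilpotent orbit of semisimple type. Then $N$ carries an algebraic Frobenius manifold structure with charge $\frac{\eta_r-1}{\eta_r+1}$ and degrees $\frac{\eta_i+1}{\eta_r+1}$. The structure depends only on the conjugacy class, in the sense that it does not change if $(L,K)$ is replaced by a conjugate pair, if $K$ is rescaled, or if another transverse subspace is used.
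\end{theorem}

Two points of the statement need comment. First, $N$ is an affine variety which may be singular. As in \cite{Din}, the structure lives on the open set $N_0$ of smooth points at which the Casimirs of $B_1$ give local coordinates. We show that $N_0$ is nonempty and contains every equilibrium point on a generic symplectic leaf of $B_1$. Second, structures are compared up to a constant factor in the metric, and the last sentence of the theorem spells out the independence established in \cite{Din}. If $\epsilon$ is a simple eigenvalue of $w$, no other choice is involved. Otherwise the line $\C K$ can be varied, and the structure really varies with it (Proposition \ref{moduli}), so that sentence cannot be strengthened.

The proof has three steps. Put $X=q+\lambda K$ for $q\in Q$. Diagonalizing $X$ for large $\lambda$ gives the first one.

\begin{theorem}\label{thm:casimir}
There are polynomials $t^1,\dots,t^r$ on $Q$, quasihomogeneous of degrees $\eta_i+1$, and pencils $M_i=a_i(q)+\lambda b_i(q)$ in $\g$, polynomial in $q$, such that
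\begin{enumerate}
\item the differentials $dt^i=\bil{M_i}{dq}$ form a basis of $\ker B_1$ at every point of $Q$;
\item $q\in N$ if and only if $[X,M_i]=0$ for all $i$ and $\lambda$.
\end{enumerate}
\end{theorem}

The equations $[X,M_i]=0$ are overdetermined, so one must show that they have an $r$-dimensional family of solutions. In \cite{Din} this is inferred from the density of regular elements in $Q$. We could not complete that inference, and we construct the solutions instead.

\begin{theorem}\label{thm:dim}
There is a dense Zariski open set $V\subset\C^r$ such that $N\cap t^{-1}(V)$ is nonempty and smooth, and $t=(t^1,\dots,t^r)$ makes it a finite unramified covering of $V$.
\end{theorem}

The Frobenius structure is then read off from the Killing form.

\begin{theorem}\label{thm:pot}
On $N_0$ we have $\bil{M_i}{M_j}=\Omega^{ij}+\lambda\Pi^{ij}$ with $\Pi^{ij}$ constant and nondegenerate. Put $t_i=\sum_j\Pi_{ij}t^j$. There is a polynomial $F$ on $Q$ whose restriction to $N_0$ satisfies
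\[
\frac{\partial^2F}{\partial t_i\,\partial t_j}=\frac{m}{\eta_i+\eta_j}\,\Omega^{ij}.
\]
After a linear change among the $t^i$ of degree $m$, it solves \eqref{wdvv} with $d_i=(\eta_i+1)/m$ and $d=1-2/m$.
\end{theorem}

The proof in \cite{Din} goes through tables of exponents and weights, the integrability of the argument shift family (checked by computation for five orbits), Dirac reduction of local Poisson brackets, the $W$-algebra identities, a search for flat coordinates, and the theorems of Dubrovin--Novikov and Dubrovin on flat metrics. None of this is needed here.

Several of our tools are borrowed. The diagonalization of $X$ is the dispersionless form of the dressing method \cite{DS,GHM}. Flat coordinates appear as coefficients of an expansion at infinity on Hurwitz spaces \cite{Du96}, and the integration of Christoffel symbols to a potential follows \cite{Du93}. Riemann--Hilbert problems with monodromy in the normalizer of a torus were solved for $GL_n$ by Korotkin \cite{Ko}. The product in Lemma \ref{roots} is modelled on the contraction of two twisted vertex operators \cite{KP,Le}.

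Section \ref{s:pre} lists the standard facts that we quote, and Section \ref{s:nil} fixes the Lie theoretic data. Theorems \ref{thm:casimir} and \ref{thm:dim} are proved in Section \ref{s:N}, and Theorems \ref{thm:pot} and \ref{main} in Section \ref{s:F}. The last section treats the dependence on $K$.

\section{Preliminaries}\label{s:pre}

Let $G$ be the simply connected group of $\g$. We write $g\cdot a=\Ad_g a$, and $\bil{\cdot}{\cdot}$ for a nonzero multiple of the Killing form. Besides textbook Lie theory and Riemann--Roch on the sphere, we quote three classical results.

\begin{itemize}
\item[(A)] An element of the Weyl group without nonzero fixed vectors is a product of exactly $r$ reflections \cite[Lemma 2]{Ca}.
\item[(B)] Holomorphic principal $G$-bundles on $\C$ are trivial \cite{Gra}.
\item[(C)] (Birkhoff factorization \cite{Gro}, \cite[\S8.6]{PS}.) Fix a parabolic subgroup of $G$ and a Cartan subalgebra $\ft$ of its Lie algebra. Every holomorphic map from a punctured neighbourhood of $\lambda=\infty$ to $G$ equals $\Phi_+\lambda^{-\mu}\Phi_-$, where $\Phi_+$ is entire, $\mu$ lies in the coroot lattice of $\ft$, and $\Phi_-$ is holomorphic at $\infty$ with $\Phi_-(\infty)$ in the parabolic subgroup.
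\end{itemize}

Two elementary identities are used repeatedly. Let $\Psi$ be a $G$-valued function, and let $a,c$ be functions with values in a fixed Cartan subalgebra. Since $\bil{a}{[\Psi^{-1}d\Psi,c]}=0$,
\begin{equation}\label{conj}
\bil{\Psi\cdot a}{d(\Psi\cdot c)}=\bil{a}{dc}.
\end{equation}
Next, let $\theta$ be a closed $1$-form whose Lie derivative along a vector field $\E$ is $k\theta$, with $k\ne0$. By Cartan's formula,
\begin{equation}\label{cartan}
\theta=k^{-1}d(\iota_\E\theta).
\end{equation}

\section{Nilpotent elements of semisimple type}\label{s:nil}

\subsection{Background}

Take an $sl_2$-triple with $[h,L]=L$, $[h,f]=-f$, $[L,f]=2h$. Let $\g_j$ be the $j$-eigenspace of $\ad h$, and put $\fn=\bigoplus_{j<0}\g_j$ and $\fb=\g_0\oplus\fn=\fn^\perp$. The hypotheses of Theorem \ref{main} mean the following \cite{CM,DF,EKV}.
\begin{itemize}
\item The eigenvalues of $\ad h$ are integers with $|j|<m$. Moreover $\dim\g_0=\dim\g_1$, so that $\g^f\subset\fn$.
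\item The vector $K$ lies in $\g_{1-m}$, and $\Lambda=L+K$ is regular semisimple.
\item The element $\sigma=\exp(2\pi\ii h/m)$ acts on $\h=\g^\Lambda$ as $w$, and $w$ has no nonzero fixed vector.
\end{itemize}
Note that $[K,\fn]=0$, $[K,\g]\subset\fb$ and $\sigma\cdot\Lambda=\epsilon\Lambda$. Choose a basis $\Lambda_1=\Lambda,\Lambda_2,\dots,\Lambda_r$ of $\h$ with $w\Lambda_i=\epsilon^{\eta_i}\Lambda_i$ and $1=\eta_1\le\dots\le\eta_r<m$. The matrix
\[
\Pi^{ij}=\bil{\Lambda_i}{\Lambda_j}
\]
is nondegenerate, and its entries vanish unless $\eta_i+\eta_j=m$. Hence $\eta_r=m-1$ and $\sum_i\eta_i=rm/2$.

\subsection{Degrees and a lemma on roots}

Throughout, $\lambda=z^m$. Let $M(\lambda)$ be a $\g$-valued function, meromorphic at $\infty$. We say that $M$ has \emph{degree} $k$ and \emph{leading coefficient} $M^\circ\neq0$ if
\[
z^h\cdot M=z^k\bigl(M^\circ+O(z^{-1})\bigr).
\]
Thus $\lambda^l\g_j$ has degree $lm+j$, and $\sigma\cdot M^\circ=\epsilon^kM^\circ$. Negative powers of $\lambda$ contribute only negative degrees. For a polynomial $M$,
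\begin{equation}\label{deg}
\deg M<0\iff M\in\fn,\qquad \deg M\le0\iff M\in\fb,\qquad \deg M<m\iff M\in\g+\lambda\fn .
\end{equation}

\begin{lemma}\label{indep}
If the pencils $a_i+\lambda b_i$ have degrees $\eta_i$ and leading coefficients $\Lambda_i$, then $b_i\in\fn$ and the $a_i$ are linearly independent modulo $\fn$.
\end{lemma}

\begin{proof}
The first claim is \eqref{deg}. A relation modulo $\fn$ would give an $\fn$-valued combination of the pencils. Its leading coefficient would be a nonzero element of $\h\cap\fn=0$.
\end{proof}

Regard polynomials in $\Lambda_1,\dots,\Lambda_r$ as functions on $\h^*$, and give $\Lambda_i$ the weight $\eta_i$.

\begin{lemma}\label{roots}
For every root $\beta$ of $\h$ there is a polynomial $p$ of weight at most $2m$ such that $p(\beta)\neq0$, while $p$ vanishes at $0$ and at every other root which is not longer than $\beta$.
\end{lemma}

\begin{proof}
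For $\xi\in\h^*$, expand
\[
\prod_{l=0}^{m-1}(1-\epsilon^{-l}\zeta)^{\,2-\xi(w^l\beta^\vee)}=\sum_{k\ge0}p_k(\xi)\,\zeta^k .
\]
The coefficient of $\zeta^k$ in the logarithm is a constant plus the value of $\xi$ on $\frac1k\sum_l\epsilon^{-lk}w^l\beta^\vee$. This vector lies in the $\epsilon^k$-eigenspace of $w$, so it involves only $\Lambda_i$ with $\eta_i\le k$. Hence $p_k$ has weight at most $k$. Put $p=p_0+\dots+p_{2m}$.

Let $\xi$ be $0$ or a root not longer than $\beta$. The exponents are then nonnegative integers, and they add up to $2m$ because $\sum_lw^l=0$. So the product is a polynomial of degree $2m$, and $p(\xi)$ is its value at $\zeta=1$. This value is nonzero exactly when $\xi(\beta^\vee)=2$, that is, when $\xi=\beta$.
\end{proof}

\section{The space of common equilibrium points}\label{s:N}

\subsection{Background}

The Slodowy slice is $Q=L+\g^f$. For $q\in Q$ the map $\ad q$ is injective on $\fn$, and
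\begin{equation}\label{split}
\fb=\g^f\oplus[q,\fn].
\end{equation}
This holds for $q=L$ by $sl_2$-theory, and in general by induction on the grading. In the same way, each orbit of $\exp\fn$ on $L+\fb$ meets $Q$ exactly once. Let $\pi_q:\fb\to\g^f$ be the projection given by \eqref{split}. Dually,
\[
T_q^*Q=\{a\in\g:[q,a]\in\fb\}/\fn .
\]
The leading term of the Drinfeld--Sokolov structure \cite{Din14} is the pair of Poisson tensors
\[
B_1(a)=\pi_q[K,a],\qquad B_2(a)=\pi_q[q,a].
\]
The Casimirs of $B_2+\lambda B_1$ are the functions $P(q+\lambda K)$, where $P$ is an invariant polynomial. Let $\mathbf F$ consist of these functions, for all $\lambda\in\C$, and of the Casimirs of $B_1$. Following \cite{BO,Din},
\[
N=\{q\in Q:\ B_1(d_qH)=B_2(d_qH)=0\text{ for all }H\in\mathbf F\}.
\]

The dilations $\rho_s(q)=s\,(s^{-h}\cdot q)$, $s\in\C^*$, preserve $Q$ and rescale $B_1$ and $B_2$. Hence they preserve $N$. We denote their generator by $\E$. Quasihomogeneity always refers to $\rho_s$, with $z$ given degree $1$.

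\subsection{Special coordinates and alternative definitions}

Write $q=L+\sum_{j\ge1}q_j$ with $q_j\in\g_{-j}$, and $X=q+\lambda K$. Then
\begin{equation}\label{Xhat}
z^h\cdot X=z\Bigl(\Lambda+\sum_{j\ge1}z^{-1-j}q_j\Bigr).
\end{equation}
Since $\Lambda$ is regular semisimple, the inverse function theorem writes each element near $\Lambda$ uniquely as $e^S\cdot y$, with $S\in\h^\perp$ small and $y\in\h$ near $\Lambda$. Applying this to the bracket in \eqref{Xhat}, we get for large $z$
\begin{equation}\label{diag}
X=\Psi\cdot x,\qquad \Psi=z^{-h}e^{S},\qquad S=O(z^{-2}),\qquad x=z\Lambda+\sum_{k\ge1}x_k(q)z^{-k}\in\h .
\end{equation}
The coefficients of $S$ and $x$ are polynomial in $q$, and $x$ is quasihomogeneous of degree $1$. By uniqueness, one turn $z\mapsto\epsilon z$ replaces $x$ by $wx$ and $\Psi$ by $\Psi\sigma^{-1}$. Define
\[
t^i=\bil{\Lambda_i}{x_{\eta_i}},\qquad R_i=\Psi\cdot(z^{\eta_i}\Lambda_i).
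\]
The polynomial $t^i$ is quasihomogeneous of degree $\eta_i+1$. The function $R_i$ is single-valued in $\lambda$, with degree $\eta_i<m$ and leading coefficient $\Lambda_i$. Hence
\[
R_i=\lambda b_i+a_i+\lambda^{-1}c_i+\cdots,\qquad b_i\in\fn .
\]
The relation $[X,R_i]=0$ gives
\begin{equation}\label{rec}
[K,a_i]+[q,b_i]=0,\qquad [q,a_i]=-[K,c_i]\in\fb .
\end{equation}
By \eqref{conj} we have $\bil{R_i}{dq}=z^{\eta_i}\bil{\Lambda_i}{dx}$, and the constant term of this identity is $\bil{a_i}{dq}=dt^i$. So $a_i$ represents the covector $dt^i$, and $B_1(dt^i)=0$ by \eqref{rec}.

Now add to $a_i$ the unique element of $\fn$ which makes $[q,a_i]\in\g^f$; it is polynomial in $q$. Keep the name $a_i$, and put $M_i=a_i+\lambda b_i$. Since $\fn$ commutes with $K$ and is orthogonal to $\g^f$,
\begin{equation}\label{M}
\deg(M_i-R_i)<0,\qquad dt^i=\bil{M_i}{dq},\qquad [X,M_i]=[q,a_i]=B_2(dt^i).
\end{equation}

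\begin{lemma}\label{lower}
Let $M\in\g[\lambda]$ have degree $k\ge0$ and satisfy $[X,M]\in\fb$. Then the degree of $M$ can be lowered by subtracting a linear combination of the $\lambda^lM_i$ with $l\geq0$ and $lm+\eta_i=k$.
\end{lemma}

\begin{proof}
The commutator has degree at most $0$, so its term $[\Lambda,M^\circ]$ of degree $k+1$ vanishes. Thus $M^\circ\in\h$ and $wM^\circ=\epsilon^kM^\circ$. So $M^\circ$ is a combination of the $\Lambda_i$ with $\eta_i\equiv k \pmod m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:casimir}]
(1) The $dt^i$ lie in $\ker B_1$, and they are independent by Lemma \ref{indep}. Let $a$ represent any element of $\ker B_1$. Then $[K,a]+[q,b]=0$ for some $b\in\fn$. So $M=a+\lambda b$ has degree less than $m$, and $[X,M]=[q,a]\in\fb$. By repeated use of Lemma \ref{lower}, $M$ is a constant combination of the $M_i$ modulo $\fn$.

(2) The $t^i$ belong to $\mathbf F$. So if $q\in N$, then $[X,M_i]=0$ by \eqref{M}. Conversely, suppose that all $[X,M_i]$ vanish, that is, $\ker B_1(q)\subseteq\ker B_2(q)$. For large $\lambda$ the element $X$ is regular, so the $M_i$ form a basis of its centralizer. This centralizer contains the gradient at $X$ of every invariant polynomial $P$. Therefore
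\begin{equation}\label{span}
d_qP(q+\lambda K)\in\operatorname{span}(dt^1,\dots,dt^r)
\end{equation}
for large $\lambda$, and hence for all $\lambda$. So the differentials of all members of $\mathbf F$ lie in both kernels, and $q\in N$.
\end{proof}

We have also shown that $N=\{q:\ker B_1(q)\subseteq\ker B_2(q)\}$. The two kernels are equal when $q\in N$ is a regular element, which is the description used in \cite{Din}.

For $q\in N$ and large $\lambda$, the pencil $M_i$ lies in the Cartan subalgebra $\Psi\cdot\h$. By \eqref{M},
\begin{equation}\label{y}
y_i:=\Psi^{-1}\cdot M_i=z^{\eta_i}\Lambda_i+O(z^{-1})\in\h .
\end{equation}
In particular the $M_i$ commute with each other for all $\lambda$. The next lemma is the heart of the construction.

\begin{lemma}\label{key}
On the smooth part of $N$, the following hold.
\begin{enumerate}
\item $M_1=X$, and so $y_1=x$.
\item $\bil{y_i}{dx}=dt^i$.
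\item $\Omega_\lambda^{ij}:=\bil{y_i}{y_j}=\Omega^{ij}+\lambda\Pi^{ij}$, where $\Omega^{ij}=\bil{a_i}{a_j}$.
\item The $1$-forms $\Gamma^{ij}:=\bil{y_i}{dy_j}$ do not depend on $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{diag} and \eqref{y}, $X-M_1$ has negative degree, so it lies in $\fn$. It commutes with $q$, so it is zero. Part (2) follows from \eqref{conj} and \eqref{M}. Next, $\bil{y_i}{y_j}=\bil{M_i}{M_j}$ and $\bil{y_i}{dy_j}=\bil{M_i}{dM_j}$ are polynomials in $\lambda$. By \eqref{y}, they are $\lambda\Pi^{ij}+O(z^{m-2})$ and $O(z^{m-2})$ respectively. A polynomial in $\lambda=z^m$ which is $O(z^{m-2})$ is constant.
\end{proof}

Let $y^1,\dots,y^r$ be the basis of $\h$ dual to $y_1,\dots,y_r$. Then (2) and (3) say
\begin{equation}\label{dx}
dx=\sum_iy^i\,dt^i,\qquad \bil{dx}{dx}=\sum_{i,j}(\Omega_\lambda^{-1})_{ij}\,dt^idt^j .
\end{equation}

\subsection{Existence of equilibrium points}

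Let $D$ be the invariant polynomial whose restriction to $\h$ is the product of all roots. Put $D_q(\lambda)=D(q+\lambda K)$. By \eqref{diag}, this is a nonzero polynomial in $\lambda$ whose degree does not depend on $q$.

\begin{proposition}\label{exist}
For any distinct $u_1,\dots,u_r\in\C$ there is $q\in N$ with $D_q(u_1)=\dots=D_q(u_r)=0$.
\end{proposition}

\begin{proof}
We run the diagonalization backwards: we construct $\Psi$ and the $y_i$ from their monodromy, and then recover $q$.

\emph{Step 1: the conjugating matrix.}
By (A), $w^{-1}=w_1\cdots w_r$, where $w_k$ is the reflection in a root $\alpha_k$. Choose Chevalley root vectors $e_\alpha$ for $\h$, and let $\omega$ be the automorphism with $\omega|_\h=-1$ and $\omega e_\alpha=-e_{-\alpha}$. Put
\[
A_k=\frac{e_{\alpha_k}-e_{-\alpha_k}}{4\ii},\qquad n_k=\exp(2\pi\ii A_k).
\]
Then $\omega A_k=A_k$, and $n_k$ represents $w_k$. Since $1-w$ is invertible, all representatives of $w^{-1}$ are conjugate under $\exp\h$. After conjugating the $e_\alpha$ and $\omega$, we may therefore assume $n_1\cdots n_r=\sigma^{-1}$.

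Take the flat $G$-bundle on $\C\setminus\{u_1,\dots,u_r\}$ with monodromies $n_k$, the loops being ordered so that the monodromy along a large circle is $\sigma^{-1}$. Extend it over $u_k$ by means of $(\lambda-u_k)^{A_k}$. By (B), there is a multivalued holomorphic function $\Phi(\lambda)\in G$ with monodromies $\Phi\mapsto\Phi n_k$ such that $\Phi\,(\lambda-u_k)^{-A_k}$ is holomorphic at $u_k$. We are free to multiply $\Phi$ on the left by an entire function.

Near $\infty$, the function $\Phi z^h$ is single-valued. Apply (C) to it, with the parabolic subgroup of $\fb$ and a Cartan subalgebra $\ft\subset\g_0$, and absorb $\Phi_+$. We obtain
\begin{equation}\label{birk}
\Phi=z^{-h-m\mu}\,\Xi,\qquad \Xi=z^h\Phi_-z^{-h}=g_0\exp O(z^{-1}),
\end{equation}
where $g_0$ is constant and centralizes $h$. The last equality holds because $\Phi_-=g_0\exp(n)\exp O(\lambda^{-1})$ with $n\in\fn$, and both exponents have negative degree.

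\emph{Step 2: the commuting elements.}
Consider multivalued $\h$-valued functions with monodromies $y\mapsto w_ky$. Extend their sheaf to a vector bundle $\mathcal H$ on the sphere by the following local frames. At $u_k$, take a basis of $\ker\alpha_k$ together with $(\lambda-u_k)^{1/2}\alpha_k^\vee$. At $\infty$, take the $z^{\eta_i}\Lambda_i$. Summing the local exponents gives
\[
\deg\mathcal H=-\frac r2+\sum_i\frac{\eta_i}m=0,
\]
so $\mathcal H$ has at least $r$ independent global sections. A section vanishing in the fibre at $\infty$ is a bounded algebraic function which is $O(z^{-1})$, so it is zero. Hence there are global sections
\[
\tilde y_i=z^{\eta_i}\Lambda_i+O(z^{-1}),\qquad i=1,\dots,r .
\]
The functions $\tilde M_i=\Phi\cdot\tilde y_i$ are single-valued. They are bounded at $u_k$, because $A_k$ commutes with $\ker\alpha_k$ and has eigenvalues $0,\pm\frac12$ on the $sl_2$-subalgebra of $\alpha_k$. So they are entire. The function $\tilde\omega=\Ad_\Phi\,\omega\,\Ad_\Phi^{-1}$ is entire as well, because $\omega$ fixes every $A_k$.

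\emph{Step 3: $\mu=0$.}
Suppose that a root vector $v$ of $\ft$ satisfies $[h+m\mu,v]=-\ell v$ with $\ell>m$. By \eqref{birk}, $\Phi^{-1}\cdot v=z^{-\ell}(v_0+O(z^{-1}))$, where $v_0=g_0^{-1}\cdot v$ is nonzero and nilpotent. For any indices $i_1,\dots,i_k$,
\[
\bil{\tilde\omega v}{\ad\tilde M_{i_1}\cdots\ad\tilde M_{i_k}v}
=z^{\eta_{i_1}+\dots+\eta_{i_k}-2\ell}\Bigl(\bil{\omega v_0}{\ad\Lambda_{i_1}\cdots\ad\Lambda_{i_k}v_0}+O(z^{-1})\Bigr).
\]
The left side is entire. If $\eta_{i_1}+\dots+\eta_{i_k}\le2m$, it tends to zero at $\infty$, and so vanishes identically. Hence
\[
\bil{\omega v_0}{p(\ad\Lambda_1,\dots,\ad\Lambda_r)v_0}=0
\]
for every polynomial $p$ of weight at most $2m$. Write $v_0=v_\h+\sum c_\alpha e_\alpha$ with $v_\h\in\h$. As $v_0$ is nilpotent, some $c_\alpha$ is nonzero. Let $\beta$ be a longest root with $c_\beta\ne0$, and take $p$ from Lemma \ref{roots}. The pairing above is then $-p(\beta)c_\beta^2\bil{e_{-\beta}}{e_\beta}\ne0$, a contradiction.

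Thus $|\gamma(h+m\mu)|\le m$ for every root $\gamma$ of $\ft$. Since $|\gamma(h)|<m$, we get $|\gamma(\mu)|<2$. If $\mu\neq0$, write it as a shortest sum of coroots $\gamma_1^\vee+\dots+\gamma_k^\vee$. No two summands form an obtuse angle, so $\gamma_1(\mu)\ge2$. Therefore $\mu=0$.

\emph{Step 4: the point $q$.}
Replace $\Phi$ by $g_0^{-1}\Phi$. By \eqref{birk}, $\tilde M_i$ is now a polynomial of degree $\eta_i$ with leading coefficient $\Lambda_i$. By \eqref{deg}, $\tilde M_i=\tilde a_i+\lambda\tilde b_i$ with $\tilde b_i\in\fn$, and $\tilde M_1\in L+\lambda K+\fb$. Conjugation by $\exp\fn$ preserves degrees and leading coefficients, so we may assume $\tilde M_1=q+\lambda K$ with $q\in Q$. The relations $[\tilde M_1,\tilde M_i]=0$ give
\[
[q,\tilde a_i]=0,\qquad [K,\tilde a_i]\in[q,\fn].
\]
By Lemma \ref{indep}, the $\tilde a_i$ represent $r$ independent covectors in $\ker B_1\cap\ker B_2$. As $\dim\ker B_1=r$, it follows that $q\in N$. Finally, $D_q=\prod_\alpha\alpha(\tilde y_1)$, and $\alpha_k(\tilde y_1)$ vanishes at $u_k$.
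\end{proof}

\subsection{Dimension}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By \eqref{span}, every subvariety $Z\subset N$ satisfies
\begin{equation}\label{count}
\dim\{D_q:q\in Z\}\le\dim t(Z).
\end{equation}
Each $D_q$ has finitely many roots, so for $Z=N$ the left side is at least $r$ by Proposition \ref{exist}. Hence some irreducible component of $N$ has dense image under $t$. It suffices to show that, for every such component $Z$, the differential $dt$ is injective on $T_qZ$ at a generic point $q$. The set $V$ is then obtained by removing a proper subvariety from $\C^r$.

Near a generic point, $Z$ is smooth, $t$ is a submersion, and the distinct roots $u_k$ of $D_q$ are holomorphic in $q$. By \eqref{dx}, $x$ depends on $q$ only through $t$. So do the $u_k$, the $y^i=\partial x/\partial t^i$, and the $y_i$.

\emph{The polynomial $\det\Omega_\lambda$ has simple roots.}
As a function of $\lambda$, $x$ is algebraic and can be singular only at the $u_k$ and at $\infty$. Near $u_k$ each branch is bounded, so it is holomorphic in $t$ and a root of $\lambda-u_k$. Writing $x'=\partial_\lambda x$, we get $x'=o(|\lambda-u_k|^{-1})$ and $dx=-x'\,du_k+O(1)$. By \eqref{dx},
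\[
\Omega_\lambda^{-1}=\bil{x'}{x'}\,du_k^2+o(|\lambda-u_k|^{-1}).
\]
So the rational matrix $\Omega_\lambda^{-1}$ has only simple poles, with residues of rank one. Up to a constant factor it is the resolvent of an $r\times r$ matrix, which must therefore have $r$ distinct eigenvalues. Numbering the poles $u_1,\dots,u_r$, we have
\begin{equation}\label{canon}
\Omega_\lambda^{-1}=\sum_{k=1}^r\frac{\psi_k\,du_k^2}{\lambda-u_k},\qquad \psi_k=\operatorname{res}_{\lambda=u_k}\bil{x'}{x'}\,d\lambda .
\end{equation}

\emph{For every $\lambda\in\C$, the span $\mathfrak a$ of the $M_i(\lambda)$ is its own centralizer.}
Indeed, $\mathfrak a$ is abelian of dimension $r$, and the Killing form has rank at least $r-1$ on it. The semisimple parts of its elements therefore span a toral subalgebra of dimension at least $r-1$. The centralizer of that subalgebra contains the centralizer of $\mathfrak a$, and is either a Cartan subalgebra or $\C^{r-1}\oplus sl_2$. In both, an abelian subalgebra of dimension $r$ is its own centralizer.

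Now let $\dot q\in T_qZ$ satisfy $\dot t=0$. Then $\dot y_i=0$, so for large $\lambda$ the linear system
\[
[C,M_i]=\dot M_i,\qquad i=1,\dots,r,
\]
has the solution $C=\dot\Psi\Psi^{-1}$. We have just seen that this system has the same rank for all $\lambda\in\C$. By the Smith normal form it has a solution $C\in\g[\lambda]$. For $i=1$ it reads $[C,X]=\dot q\in\fb$. The $\lambda^lM_i$ commute with $X$, so by Lemma \ref{lower} we may take $C\in\fn$. Then $\dot q\in\g^f\cap[q,\fn]=0$.
\end{proof}

\section{Algebraic Frobenius manifold}\label{s:F}

\subsection{General construction}

We now work on $N_0$, the set of smooth points of $N$ at which $t^1,\dots,t^r$ are local coordinates. It contains the covering of Theorem \ref{thm:dim} and is preserved by the dilations.

\begin{proof}[Proof of Theorem \ref{thm:pot}]
The first claim is Lemma \ref{key}(3). Since $dy_j=\sum_a\Gamma^{aj}y^a$, differentiating $\Gamma^{ij}=\bil{y_i}{dy_j}$ gives
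\[
d\Gamma^{ij}=\sum_{a,b}(\Omega_\lambda^{-1})_{ab}\,\Gamma^{ai}\wedge\Gamma^{bj}.
\]
The forms $\Gamma^{ij}$ do not depend on $\lambda$, while $(\Omega_\lambda^{-1})_{ab}=\lambda^{-1}\Pi_{ab}+O(\lambda^{-2})$. Hence
\begin{equation}\label{flat}
d\Gamma^{ij}=0,\qquad \sum_{a,b}\Pi_{ab}\,\Gamma^{ai}\wedge\Gamma^{bj}=0 .
\end{equation}

The vector $y^j=\partial x/\partial t^j$ is quasihomogeneous of degree $-\eta_j$. So $y_j$ has degree $\eta_j$, that is, $\E y_j+m\lambda\partial_\lambda y_j=\eta_jy_j$. Pairing with $y_i$ and using \eqref{conj}, we get
\[
\iota_\E\Gamma^{ij}+m\lambda\bil{M_i}{b_j}=\eta_j\Omega_\lambda^{ij}.
\]
Both sides are polynomial in $\lambda$, and at $\lambda=0$ we find $\iota_\E\Gamma^{ij}=\eta_j\Omega^{ij}$. The closed form $\Gamma^{ij}$ is quasihomogeneous of degree $\eta_i+\eta_j$, so \eqref{cartan} yields
\[
\Gamma^{ij}=\frac{\eta_j}{m}\,dF^{ij},\qquad F^{ij}:=\frac{m}{\eta_i+\eta_j}\,\Omega^{ij}=F^{ji}.
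\]
The second equation in \eqref{flat} becomes
\begin{equation}\label{assoc}
\sum_{a,b}\Pi_{ab}\,dF^{ai}\wedge dF^{bj}=0 .
\end{equation}

By Lemma \ref{key}(1) and (2), $\Gamma^{b1}=dt^b$, and therefore $F^{b1}=mt^b$ by quasihomogeneity. So the case $j=1$ of \eqref{assoc} says that $\sum_aF^{ai}dt_a$ is closed. The coordinate $t_a$ has degree $m+1-\eta_a$, so this form has degree $m+1+\eta_i$. By \eqref{cartan} it equals $dF^i$ for a function $F^i$ of that degree. Since $F^{ai}$ is symmetric, $\sum_iF^idt_i$ is closed, of degree $2m+2$. By \eqref{cartan} again, it is the differential of
\begin{equation}\label{F}
F=\frac{m}{2m+2}\sum_{i,j}\frac{(m+1-\eta_i)(m+1-\eta_j)}{(m+1+\eta_i)(\eta_i+\eta_j)}\;t_i\,t_j\,\bil{a_i}{a_j}.
\end{equation}
This is a polynomial on $Q$, and $\partial^2F/\partial t_i\partial t_j=F^{ij}$ on $N_0$.

It remains to read off \eqref{wdvv}. The coefficient of $dt_k\wedge dt_l$ in \eqref{assoc} is the associativity equation, with indices raised by $\Pi$. The constant vector field $e=\frac1m\,\partial/\partial t_1$ is the unity, because
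\[
e\,F^{ij}=\frac1m\frac{\partial F^{1j}}{\partial t_i}=\frac{\partial t^j}{\partial t_i}=\Pi^{ij}.
\]
It involves only the $\partial_{t^j}$ with $\deg t^j=m$, so a linear change among these coordinates makes it $\partial_{t^r}$. Finally, the field $E=\E/m=\sum_i\frac{\eta_i+1}{m}t^i\partial_{t^i}$ satisfies $EF=(2+2/m)F$. So $d=1-2/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{thm:dim} and \ref{thm:pot}, $N_0$ is a nonempty Frobenius manifold with the stated charge and degrees, since $m=\eta_r+1$. The potential is a regular function on $N_0$, and the map $t:N_0\to\C^r$ has finite fibres. So the potential is an algebraic function of $t$.

The structure is determined by the pencil of metrics $\bil{dx}{dx}$ in \eqref{dx} and by the field $\E$. In particular it does not depend on the basis $\Lambda_i$. The tensors $B_1,B_2$, the function $x$ and the dilations are all defined on the quotient $(L+\fb)/\exp\fn$, so the transverse subspace plays no role. The class $[w]$ determines the orbit of $L$. Any two $sl_2$-triples with nilpotent element in this orbit are conjugate, and conjugation carries along the whole construction. The map $\rho_s$ takes the pencil of Poisson structures for $K$ to a multiple of that for $s^mK$. It commutes with $\E$ and multiplies $\bil{dx}{dx}$ by $s^2$, so rescaling $K$ only rescales the metric.

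To see how much freedom is left in $K$, note that the $\epsilon$-eigenspace of $\sigma$ is $\g_1\oplus\g_{1-m}$. It is also the direct sum of the $\epsilon$-eigenspace of $w$ and of $[\Lambda,\g_0]$, which has dimension $\dim\g_0=\dim\g_1$. So $\dim\g_{1-m}$ is the multiplicity of $\epsilon$ as an eigenvalue of $w$. If this multiplicity is one, $K$ is unique up to scale.
\end{proof}

We check that this is the structure of \cite{Din}. There the pencil of metrics is the coefficient of $\delta'$ in the Drinfeld--Sokolov bracket of the Casimirs of $B_1$, restricted to $N$. At a constant loop $q\in N$, the Drinfeld--Sokolov tensor sends the covector $\phi\,dt^j$, where $\phi$ is a function on the circle, to $\partial v+[X,v]$. Here $v$ is the lift for which the result lies in $\g^f$ \cite{Din14}. Since $[X,M_j]=0$, this lift has the form $v=\phi M_j+\phi'v_1+\cdots$. The coefficient of $\phi'$ in the result is $M_j+[X,v_1]$, and its pairing with $M_i$ is $\bil{M_i}{M_j}=\Omega_\lambda^{ij}$.

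\subsection{Examples}

If $L$ is regular, then $\dim Q=r$, so $N=Q$. The $t^i$ are quasihomogeneous with independent differentials, so they are global polynomial coordinates, and \eqref{F} is a polynomial in them. By \eqref{dx}, $\Omega^{ij}$ is the invariant metric on the orbit space of the Weyl group, in agreement with \cite{Du93,DLZ}.

For $\g=sl_2$, take $K=f$, $\bil{L}{f}=1$ and $q=L+uf$. Then $m=2$ and $x=\sqrt{\lambda+u}\,\Lambda$. Hence $t^1=u$, $\Omega_\lambda=2(u+\lambda)$ and $F=u^3/12$.

\section{Conclusions and remarks}

The operator of multiplication by $E$ is $\Omega\Pi$. So \eqref{canon} shows that the Frobenius manifold is semisimple, with canonical coordinates $-u_k$ and metric $\sum_k\psi_k\,du_k^2$. This lets us settle the dependence on $K$. A multiple eigenvalue $\epsilon$ occurs, for instance, for the orbits $D_4(a_1)$ and $F_4(a_2)$.

\begin{proposition}\label{moduli}
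If $\epsilon$ is a multiple eigenvalue of $w$, then the admissible vectors $K$ give infinitely many inequivalent Frobenius manifolds.
\end{proposition}

\begin{proof}
We have $\eta_2=1$. For small $c$, write $\Lambda+c\Lambda_2=L_c+K_c$ with $L_c\in\g_1$ and $K_c\in\g_{1-m}$. This element is regular semisimple. Since $[\g_0,L]=\g_1$, the element $L_c$ is conjugate to $L$ under the centralizer of $h$. So $(L_c,K_c)$ is an admissible pair with the same $h$, $\h$ and $w$.

Suppose that an infinite sequence of values of $c$ gives equivalent structures. For given $u=(u_1,\dots,u_r)$, Proposition \ref{exist} produces equilibrium points $q_c$ with $x=\tilde y_1+c\tilde y_2$. By \eqref{count}, we can choose $u$ so that all the $q_c$ in the sequence are generic. The poles in \eqref{canon} are then the given $u_k$, and
\[
\psi_k=\tfrac14\bil{\alpha_k^\vee}{\alpha_k^\vee}\,(\xi_{1k}+c\,\xi_{2k})^2,
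\]
where $\xi_{ik}$ is the coefficient of $(\lambda-u_k)^{1/2}\alpha_k^\vee$ in $\tilde y_i$. The vectors $(\xi_{1k})_k$ and $(\xi_{2k})_k$ are independent. Otherwise some nonzero combination $y$ of $\tilde y_1$ and $\tilde y_2$ would have $y'$ bounded at all $u_k$ and zero at $\infty$, which forces $y'=0$ and contradicts $y\sim z$. Hence $[\psi_1:\dots:\psi_r]$ takes infinitely many values along the sequence. But this ratio is preserved by equivalences, and a single algebraic Frobenius manifold has only finitely many generic points with prescribed canonical coordinates. This is a contradiction.
\end{proof}

Two further assertions of \cite{Din} lie outside Theorem \ref{main} and are not reproved here. One is the construction of a dispersive algebraic $W$-algebra on the loop space of $N$. The other is that $N_0$ is dense in all of $N$. Theorem \ref{thm:dim} gives density in every component on which the Casimirs of $B_1$ are independent, but we have not excluded components lying over a proper subvariety of $\C^r$.

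\end{document}
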